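\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ms}{\mathcal M}

\begin{document}

\title[Variation of the centered maximal function]{The centered maximal operator on the line at most doubles the variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the centered Hardy--Littlewood maximal function of every $f:\R\to\R$ of bounded variation satisfies $V(Mf)\le 2V(f)$. The conjectured constant $1$, which remains open in general, is obtained when $|f|$ has at most two peaks. As applications we derive the bound with constant $2$ on the integers, and the inequality $\|(Mf)'\|_p\le 2^{1/p}\|f'\|_p$ for $1<p<\infty$.
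\end{abstract}

\maketitle

\section{Introduction.}

Juha Kinnunen proved in \cite{Ki} that the centered Hardy--Littlewood maximal operator $M$ acts boundedly on $W^{1,p}(\R^d)$ when $p>1$, and the question of a gradient bound for $p=1$ was raised in \cite{HaOn}. On the line it was answered by Ond\v{r}ej Kurka, who showed in \cite{Ku} that the total variation satisfies
\begin{equation}\label{kurka}
V(Mf)\le C\,V(f)
\end{equation}
with $C=240004$. His method was adapted to the integers in \cite{Te}. Endpoint bounds in higher dimensions have recently been presented in \cite{Op} and \cite{Lo}.

It is conjectured that (\ref{kurka}) holds with $C=1$ (cf. \cite{BCHP}, \cite{Ku}, \cite{Ra}, \cite{BiWe}). The corresponding statement is true for the maximal operators associated to the Gauss and Poisson kernels \cite{CaSv}. For $M$ itself, Constantin Bilz and Julian Weigt proved it when $f$ is an indicator function and, more generally, when $f\ge0$ and at almost every point either $f=0$ or $f=Mf$ (cf. \cite{BiWe}, and \cite{CaWe} for other kernels). For arbitrary $f$, we know of no published improvement on Kurka's constant.

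Here we prove (\ref{kurka}) with $C=2$ (Theorem \ref{main}). Thus we do not settle the conjecture, but we confine the best constant to the interval $[1,2]$. We do obtain $C=1$ whenever $|f|$ has at most two peaks, with no condition on its values, and $C=25/24$ for three peaks (Theorem \ref{peaks}).

The difficulty is that $Mf$ can have many more local maxima than $f$, since any two peaks of $f$ may create a peak of $Mf$ halfway between them. To count these, we attach to each component of $\{Mf>\lambda\}$ a mass $m$, namely the largest value of $\int_I(|f|-\lambda)$ over the intervals $I$ centered in that component. Then we run the total variation flow of $|f|$ for exactly $m$ units of time. It turns out that components of equal mass are disjoint, and that each of them is determined by a pair of peaks of the evolved function. This allows us to compare their contribution with the rate at which the flow loses variation. Components that are very short in relation to their intervals need a separate count.

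The evolution of step functions under the flow is well known (cf. \cite{BoFi}), and Lemma \ref{well} is a form of the taut string principle (cf. \cite{DaKo}). The observation that a peak of $Mf$ forces $f$ to be large near the ends of the relevant interval, which underlies (\ref{walls}) below, is due to Kurka \cite[Lemma 2.1]{Ku}. We prove these facts in the form we need them.

The main theorems are stated in Section 2, and deduced there from the lemmas of Section 3. Section 4 gives two examples, one on sharpness and one on the limits of the method. The discrete and Sobolev inequalities appear in Section 5.

\section{Definitions, main theorems and a corollary.}

We write $|E|$ for the Lebesgue measure of $E\subset\R$, and $y^+:=\max\{y,0\}$.

\begin{definition}
The variation and the positive variation of $f:\R\to\R$ are
$$
V(f):=\sup\sum_i|f(x_{i+1})-f(x_i)|,\qquad
V^+(f):=\sup\sum_i\bigl(f(x_{i+1})-f(x_i)\bigr)^+,
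$$
where the suprema run over all finite increasing sequences. If $V(f)<\infty$, we set $\Delta(f):=|f(+\infty)-f(-\infty)|$ and $V_0(f):=V(f)-\Delta(f)$.
\end{definition}

Note that $V_0(f)=2V^+(f)$ when $f(-\infty)\ge f(+\infty)$.

\begin{definition}
For a locally integrable $f:\R\to\R$, let
$$
\Ms f(x):=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}f .
$$
The centered maximal function of $f$ is $Mf:=\Ms|f|$. The sets $\{\Ms f>\lambda\}$ are open, and $N_f(\lambda)$ denotes the number of bounded components of $\{\Ms f>\lambda\}$.
\end{definition}

\begin{definition}
A function $f$ has {\em at most $K$ peaks} if there are no points $x_0<y_1<x_1<\dots<y_{K+1}<x_{K+1}$ such that $f(y_i)>\max\{f(x_{i-1}),f(x_i)\}$ for every $i$.
\end{definition}

A {\em step function} will be a real valued, right continuous, piecewise constant function with finitely many jumps. Its support need not be bounded.

\begin{theorem}\label{main}
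If $f:\R\to\R$ has bounded variation, then
$$
V(Mf)\le 2V(|f|)-\tfrac32\Delta(|f|)\le 2V(f).
$$
\end{theorem}

\begin{proof}
We may assume that $f\ge0$. If $f$ is a step function, Lemmas \ref{levels} and \ref{count} give
$$
V(Mf)\le 2\int_\R N_f+\tfrac12\Delta(f)\le 2V_0(f)+\tfrac12\Delta(f),
$$
as claimed. In general, remove finitely many points from $\R$ so that $f$ oscillates by less than $1/j$ on each remaining interval, and replace $f$ on that interval by one of the values it takes there. The resulting step functions $g_j$ satisfy $V(g_j)\le V(f)$ and $\Delta(g_j)\to\Delta(f)$, and $Mg_j\to Mf$ uniformly. Since $V$ is lower semicontinuous under pointwise convergence, the result follows.
\end{proof}

\begin{theorem}\label{peaks}
Let $f$ have bounded variation, and suppose that $|f|$ has at most $K$ peaks, where $K\ge2$. Then $V(Mf)\le C_KV(f)$, with
$$
C_K:=\frac{(1+h)^2}{4h},\qquad h:=\sum_{j=1}^{K-1}\frac1j .
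$$
In particular, $V(Mf)\le V(f)$ if $|f|$ has at most two peaks.
\end{theorem}

\begin{proof}
The functions $g_j$ of the preceding proof have at most $K$ peaks. By Lemmas \ref{levels} and \ref{count}, $V(Mg_j)\le C_KV_0(g_j)+\frac12\Delta(g_j)\le C_KV(f)$. Let $j\to\infty$.
\end{proof}

The same approximation yields a one sided version for signed functions, to be used in Section 5.

\begin{corollary}\label{positive}
If $g:\R\to\R$ has bounded variation and $g(-\infty)>g(+\infty)$, then $V^+(\Ms g)\le2V^+(g)$.
\end{corollary}

\begin{proof}
For large $j$ the approximating step functions satisfy $g_j(-\infty)>g_j(+\infty)$. Hence $V^+(\Ms g_j)\le V_0(g_j)=2V^+(g_j)\le 2V^+(g)$, by Lemmas \ref{levels} and \ref{count}.
\end{proof}

\section{Lemmas.}

Throughout this section $f$ is a fixed step function, of arbitrary sign, and $\lambda_0:=(f(-\infty)+f(+\infty))/2$. Letting $r\to\infty$ we see that $\Ms f\ge\lambda_0$, so $N_f(\lambda)=0$ for $\lambda<\lambda_0$.

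\begin{lemma}\label{levels}
We have $V(\Ms f)\le2\int_\R N_f+\frac12\Delta(f)$. If $f(-\infty)\ge f(+\infty)$, then also $V^+(\Ms f)\le\int_\R N_f$.
\end{lemma}

\begin{proof}
By reflection we may assume that $f(-\infty)\ge f(+\infty)$. Outside a bounded set, $f$ agrees with a nonincreasing function having at most one jump. It follows that $\Ms f$ tends to $f(-\infty)$ at $-\infty$ and to $\lambda_0$ at $+\infty$. For an increasing sequence $(x_i)$,
$$
\sum_i\bigl(\Ms f(x_{i+1})-\Ms f(x_i)\bigr)^+
=\int_{\lambda_0}^\infty\#\{i:\Ms f(x_i)\le\lambda<\Ms f(x_{i+1})\}\,d\lambda .
$$
The points $x_{i+1}$ counted at a level $\lambda>\lambda_0$ lie in distinct bounded components of $\{\Ms f>\lambda\}$. This bounds $V^+(\Ms f)$, and $V(\Ms f)=2V^+(\Ms f)+\frac12\Delta(f)$.
\end{proof}

A {\em top} of a step function $g$ is a closed interval between two consecutive jumps, the left one upward and the right one downward. A {\em bottom} is defined by exchanging the two directions. We say that $g$ {\em rises across} $\mu$ at $x$ if $g(x-)<\mu<g(x+)$, and that it {\em falls across} $\mu$ at $x$ if $g(x-)>\mu>g(x+)$.

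The total variation flow $(f_t)_{t\ge0}$ starts at $f_0=f$. The value on each top $P$ decreases with speed $1/|P|$, the value on each bottom $P$ increases with speed $1/|P|$, and all other values stay fixed. When the size of a jump reaches zero, the two adjacent intervals are merged, and the evolution continues from the new step function. There are finitely many such {\em merging times}. Set
$$
T(t):=\sum_{P\text{ top of }f_t}\frac1{|P|},\qquad
B(t):=\sum_{P\text{ bottom of }f_t}\frac1{|P|}.
$$

\begin{lemma}\label{flow}
The flow has the following properties.

\noindent{\rm i)} Let $s\le t$. If $f_t$ rises (falls) across $\mu$ at $x$, then so does $f_s$. The number of tops contained in a given interval does not increase with time.

\noindent{\rm ii)} There is a continuous, piecewise affine function $Z_t:\R\to[0,t]$ with $Z_t'=f_t-f$ a.e., such that $Z_t=t$ at the upward jumps of $f_t$ and $Z_t=0$ at its downward jumps.

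\noindent{\rm iii)} For large $t$ the function $f_t$ is monotone and independent of $t$, and $2\int_0^\infty(B+T)\,dt=V_0(f)$.
\end{lemma}

\begin{proof}
The interval to the right of an upward jump is never a bottom, and the one to its left is never a top. So while the jump exists, its upper value cannot increase and its lower value cannot decrease. Downward jumps are analogous, and no jumps are created. Deleting terms from a sequence of directions cannot increase the number of consecutive pairs (up, down). This proves i).

Let $z_s$ be $1$ at the upward jumps of $f_s$, $0$ at the downward jumps, affine between consecutive jumps, and constant on the two remaining half lines (with $z_s=0$ if $f_s$ is constant). Then $\partial_sf_s=z_s'$, so by i), $Z_t:=\int_0^tz_s\,ds$ satisfies ii).

Between merging times, $\frac d{dt}V(f_t)=-2(B+T)$. As long as $f_t$ is not monotone, $B+T$ is at least the reciprocal of the distance between the extreme jumps of $f$. Hence $f_t$ becomes monotone in finite time, and then it stops, with variation $\Delta(f)$.
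\end{proof}

Let $\mathcal I$ be the finite family of nondegenerate compact intervals whose endpoints are jumps of $f$. Call $\mu\in\R$ {\em regular} if it differs from $f(\pm\infty)$ and from the average of $f$ over each interval in $\mathcal I$. All but finitely many numbers are regular. Write
$$
G_\mu(x):=\int_0^x(f-\mu).
$$
If $\mu$ is regular, then every local extremum of $G_\mu$ occurs at a jump of $f$, and $G_\mu$ takes distinct values at distinct jumps.

\begin{lemma}\label{well}
Let $\mu$ be regular and let $s\ge0$. If $G_\mu$ attains its minimum over $[u,v]$ at $\alpha$, and $G_\mu(u),G_\mu(v)>G_\mu(\alpha)+s$, then $f_s$ rises across $\mu$ at $\alpha$. If it attains its maximum at $\beta$, and $G_\mu(u),G_\mu(v)<G_\mu(\beta)-s$, then $f_s$ falls across $\mu$ at $\beta$.
\end{lemma}

\begin{proof}
The second statement is the first one applied to $-f$. In the first, $\alpha$ is an interior point, hence a jump of $f$. The function $F:=G_\mu+Z_s$ is a primitive of $f_s-\mu$, and $F(\alpha)\le G_\mu(\alpha)+s<F(u),F(v)$. Let $\xi$ be either the first or the last minimum point of $F$ in $[u,v]$. Then $\xi$ is interior and is an upward jump of $f_s$, so
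$$
G_\mu(\xi)+s=F(\xi)\le F(\alpha)\le G_\mu(\alpha)+s.
$$
Thus $G_\mu(\xi)=G_\mu(\alpha)$, and $\xi=\alpha$ by regularity. So $\alpha$ is the only minimum point of the piecewise affine function $F$, which is the assertion.
\end{proof}

Now let $\lambda>\lambda_0$ be regular, and let $C=(x,x')$ be a bounded component of $\{\Ms f>\lambda\}$. The integral $\int_I(f-\lambda)$ is nonpositive when $I$ is centered at $x$ or at $x'$, and it tends to $-\infty$ as $|I|\to\infty$, uniformly for centers in $C$. Hence it attains a maximum $m>0$ among the intervals centered in $C$. We call $m$ the {\em mass} of $C$.

Let $[a,b]$ be a maximizing interval, and put
$$
u:=2x-b,\quad v:=\min\{2x'-b,b\},\quad u':=\max\{2x-a,a\},\quad v':=2x'-a.
$$
Comparing $[a,b]$ with the intervals $[\xi,b]$, $\xi\in[u,v]$, and $[a,\xi]$, $\xi\in[u',v']$, we get
\begin{equation}\label{walls}
\begin{aligned}
G_\lambda&\ge G_\lambda(a)\text{ on }[u,v], &\quad G_\lambda(u),\,G_\lambda(v)&\ge G_\lambda(a)+m,\\
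G_\lambda&\le G_\lambda(b)\text{ on }[u',v'], &\quad G_\lambda(u'),\,G_\lambda(v')&\le G_\lambda(b)-m.
\end{aligned}
\end{equation}
By Lemma \ref{well}, for every $s<m$ the function $f_s$ rises across $\lambda$ at $a$ and falls across $\lambda$ at $b$. In particular $[a,b]\in\mathcal I$. Fix an ordering of $\mathcal I$, and call the first maximizer the {\em leading interval} of $C$.

Let $X$ be the set of pairs $(\lambda,I)$ such that $\lambda>\lambda_0$ is regular and $I$ is the leading interval of a bounded component $C$ of $\{\Ms f>\lambda\}$. We regard $C$ and $m$ as functions on $X$, and discard from $X$ the finitely many pairs for which $m$ is a merging time. Give $X$ the product of Lebesgue measure and counting measure, so that $|X|=\int_\R N_f$. The sets and functions considered below are measurable, because the component containing the center of a given $I\in\mathcal I$ shrinks as $\lambda$ grows, while $\int_I(f-\lambda)$ is affine in $\lambda$. Its slope is $-|I|$. So if $X_t:=\{(\lambda,I)\in X:m=t\}$, a change of variables gives, for $\varphi\ge0$,
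\begin{equation}\label{change}
\int_X\varphi=\int_0^\infty\sum_{X_t}\frac{\varphi}{|I|}\,dt .
\end{equation}

Let $(\lambda,[a,b])\in X_t$. Since $t$ is not a merging time, $a$ is an upward jump and $b$ is a downward jump of $f_t$. By continuity in time and Lemma \ref{flow} ii),
\begin{equation}\label{attime}
f_t(a-)\le\lambda\le f_t(a+),\quad f_t(b-)\ge\lambda\ge f_t(b+),\quad \int_a^b(f_t-\lambda)=0.
\end{equation}
Thus $I=[a,b]$ contains some number $k\ge1$ of consecutive tops of $f_t$, together with the $k-1$ bottoms between them, and its interior meets no other top or bottom. We call $k$ the {\em rank} of $(\lambda,I)$, and write $X_{t,k}$ for the set of elements of $X_t$ of rank $k$.

\begin{lemma}\label{structure}
Fix $t>0$.

\noindent{\rm i)} Distinct elements of $X_t$ have disjoint components.

\noindent{\rm ii)} An element $(\lambda,I)\in X_t$ is determined by the first and the last top of $f_t$ in $I$.

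\noindent{\rm iii)} If $(\lambda,I)\in X_{t,1}$, then $I$ is a top of $f_t$, and its interior is contained in $C$.
\end{lemma}

\begin{proof}
i) Let $(\lambda,I),(\lambda',I')\in X$ have intersecting components, with $\lambda\le\lambda'$. Then $C'\subset C$, so
\begin{equation}\label{nested}
m\ge\int_{I'}(f-\lambda)=m'+(\lambda'-\lambda)|I'|.
\end{equation}
If $m=m'$, then $\lambda=\lambda'$, whence $C=C'$ and $I=I'$.

ii) Suppose that $(\lambda,[a,b])$ and $(\lambda',[a',b'])$ have the same first and last tops, with $\lambda\le\lambda'$. All jumps of $f_t$ between $a$ and $a'$ are upward, and all those between $b$ and $b'$ are downward. By (\ref{attime}), the primitive $F:=G_\lambda+Z_t$ of $f_t-\lambda$ satisfies
$$
F(a')\ge F(a)=F(b)\ge F(b'),\qquad F(b')-F(a')=(\lambda'-\lambda)(b'-a').
$$
So $\lambda=\lambda'$, $F(a)=F(a')$ and $F(b)=F(b')$. As $Z_t(a)=Z_t(a')$ and $Z_t(b)=Z_t(b')$, regularity gives $a=a'$ and $b=b'$.

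iii) Here the upward jumps of $f_t$ in $I=[a,b]$ precede the downward ones. By (\ref{attime}), $f_t\ge\lambda$ on $(a,b)$, and therefore $f_t=\lambda$ there. So $I$ is a top, and $G_\lambda+Z_t$ is constant on $I$. It follows that $G_\lambda(a)\le G_\lambda(\xi)\le G_\lambda(b)$ for $a<\xi<b$, and both inequalities are strict by regularity. Hence the centers of $[a,\xi]$, $[\xi,b]$ and $[a,b]$ belong to $\{\Ms f>\lambda\}$. These centers fill $(a,b)$.
\end{proof}

In particular, $T_1(t):=\sum_{X_{t,1}}1/|I|\le T(t)$. We measure the width of a component, relative to its leading interval, by
$$
w:=\frac{|C|}{|I|+2|C|}.
$$

\begin{lemma}\label{sums}
Let $\rho,\sigma\ge0$ satisfy $\rho+\sigma=1$. For every $t>0$ and $k\ge2$,
\begin{equation}\label{rank}
\sum_{X_{t,k}}\frac1{|I|}\le\min\left\{\frac{(k-1)\rho^2B+k\sigma^2T}{(k-\rho)^2},\ \frac{\rho^2B+\sigma^2T}{k-1}\right\}.
\end{equation}
Furthermore,
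\begin{equation}\label{wide}
\sum_{k\ge2}\sum_{X_{t,k}}\frac{(k-\rho)^2w}{|I|}\le4(\rho^2B+\sigma^2T)-2\sigma^2T_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ equal $\rho/|P|$ on each bottom $P$ of $f_t$, $\sigma/|P|$ on each top $P$, and $0$ elsewhere. Then $\int\nu^2=\rho^2B+\sigma^2T$, and $\int_I\nu=k-\rho$ when $(\lambda,I)\in X_{t,k}$. By the Cauchy--Schwarz inequality, $1/|I|\le(k-\rho)^{-2}\int_I\nu^2$. By Lemma \ref{structure} ii), each top lies in at most $k$ of these intervals, and each bottom in at most $k-1$. This gives the first bound in (\ref{rank}). For the second, use only the part of $I$ to the left of its last top. The integral of $\nu$ over this part is $k-1$, and each top or bottom is now used at most $k-1$ times.

Next, let $y$ be the center of $I$. Then $M\nu(\xi)\ge(k-\rho)/(|I|+2|\xi-y|)$ for all $\xi$, and since $y\in C$,
$$
\int_C(M\nu)^2\ge\int_0^{|C|}\frac{(k-\rho)^2}{(|I|+2r)^2}\,dr=\frac{(k-\rho)^2w}{|I|}.
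$$
Let $E$ be the union of the intervals in $X_{t,1}$. By Lemma \ref{structure} i) and iii), the left hand side of (\ref{wide}) is at most $\int_{E^c}(M\nu)^2$.

Let $g$ be either of the two one sided maximal functions of $\nu$; note that $g\in L^2$. The inequality of F. Riesz \cite{Ri} states that $c\,|\{g>c\}|\le\int_{\{g>c\}}\nu$ for $c>0$. Integrating in $c$ we get $\int g^2\le2\int g\nu$, so
\begin{align*}
\int_{E^c}g^2&\le\int_{E^c}g^2+2\int_\R(2g\nu-g^2)
=\int_{E^c}(4g\nu-g^2)+\int_E(4g\nu-2g^2)\\
&\le4\int_{E^c}\nu^2+2\int_E\nu^2=4(\rho^2B+\sigma^2T)-2\sigma^2T_1 .
\end{align*}
Since $M\nu$ is at most the mean of the two one sided maximal functions, (\ref{wide}) follows.
\end{proof}

The bounds (\ref{rank}) are not summable in $k$, and (\ref{wide}) says little when $w$ is small. The next lemma covers the missing range.

\begin{lemma}\label{narrow}
Let $n\ge1$ be an integer and let $0<\eta<1/6$. The set $Y$ of elements of $X$ with rank at most $n$ and $w\le\eta$ satisfies
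$$
|Y|\le\frac{2\eta}{1-6\eta}\,n\,V_0(f).
$$
\end{lemma}

\begin{proof}
Put $\delta:=2\eta/(1-4\eta)<1$. For $[\alpha,\beta]\in\mathcal I$, let $\tau(\alpha,\beta)$ be the first time at which $[\alpha,\beta]$ contains at most $n$ tops. It is either $0$ or a merging time, and it does not increase when the interval shrinks. Let $J(\alpha,\beta)$ be the set of levels $\mu$ such that $f_{\tau(\alpha,\beta)}$ rises across $\mu$ at $\alpha$ and falls across $\mu$ at $\beta$. This is an interval, possibly empty.

For $(\lambda,I)\in Y$ and $[\alpha,\beta]\in\mathcal I$ contained in $I$, set
\begin{equation}\label{mu}
\mu(\alpha,\beta):=\lambda+\frac{m-\tau(\alpha,\beta)}{\delta(\beta-\alpha)}.
\end{equation}
Since the rank is at most $n$ and $m$ is not a merging time, $\tau(\alpha,\beta)<m$. Hence $\mu(\alpha,\beta)>\lambda$, and $\mu(\alpha,\beta)$ increases when $[\alpha,\beta]$ shrinks. For fixed $I$, $\alpha$ and $\beta$, (\ref{mu}) is a nonconstant affine function of $\lambda$. So after removing finitely many elements from $Y$, we may assume that all the numbers (\ref{mu}) are regular.

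{\em Step 1. To each $(\lambda,I)\in Y$ we can assign an interval $[\alpha,\beta]\in\mathcal I$, contained in $I$ and centered in $C$, such that $\mu(\alpha,\beta)\in J(\alpha,\beta)$.}

We use the notation of (\ref{walls}). The condition $w\le\eta$ means that $2|C|\le\delta(|I|-2|C|)$. In particular $2|C|<|I|$, so $v=2x'-b$ and $u'=2x-a$, and the lengths of $[a,v]$ and $[u',b]$ add up to $2|C|$. Call a pair of jumps $(\alpha,\beta)$ of $f$ {\em admissible} if $\alpha\in[a,v)$ and $\beta\in(u',b]$. The midpoint of such a pair lies in $C$, and $\delta(\beta-\alpha)\ge2|C|$.

For $\mu\ge\lambda$, let $\alpha_\mu$ be the first minimum point of $G_\mu$ in $[a,v]$, and let $\beta_\mu$ be the last maximum point of $G_\mu$ in $[u',b]$. Then $[\alpha_\lambda,\beta_\lambda]=[a,b]$. Since $G_{\mu'}-G_\mu$ is decreasing when $\mu'>\mu$, the intervals $[\alpha_\mu,\beta_\mu]$ shrink (weakly) as $\mu$ grows.

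Suppose $(\alpha,\beta)$ is admissible, and write $\mu=\mu(\alpha,\beta)$, $\tau=\tau(\alpha,\beta)$. By (\ref{walls}) and (\ref{mu}),
$$
G_\mu(v)-G_\mu(a)\ge m-(\mu-\lambda)(v-a)>m-2(\mu-\lambda)|C|\ge\tau .
$$
On $[u,a]$ we have $G_\mu-G_\mu(a)\ge G_\lambda-G_\lambda(a)\ge0$, and at $u$ this difference is at least $m>\tau$. So Lemma \ref{well} applies on $[u,v]$, and $f_\tau$ rises across $\mu$ at $\alpha_\mu<v$. Symmetrically, $f_\tau$ falls across $\mu$ at $\beta_\mu>u'$. In particular, $(\alpha_\mu,\beta_\mu)$ is admissible.

We have defined a map $[\alpha,\beta]\mapsto[\alpha_\mu,\beta_\mu]$ of the finite family of admissible intervals into itself, and it preserves inclusion. Starting from the largest admissible interval $[a,b]$, its iterates decrease, so they reach a fixed point. This fixed point has the required properties.

{\em Step 2. The elements of $Y$ to which a given $[\alpha,\beta]$ is assigned form a set of outer measure at most $\frac{\delta}{1-\delta}|J(\alpha,\beta)|$.}

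Let $(\lambda,I)$ and $(\lambda',I')$ be two of them, with $\lambda\le\lambda'$, and let $\mu,\mu'$ be the corresponding numbers (\ref{mu}). Both components contain $(\alpha+\beta)/2$. So if $\lambda=\lambda'$ the two elements coincide, and in any case (\ref{nested}) gives $m-m'\ge(\lambda'-\lambda)(\beta-\alpha)$. Therefore
$$
|J(\alpha,\beta)|\ge\mu-\mu'\ge\left(\frac1\delta-1\right)(\lambda'-\lambda).
$$

{\em Step 3. We have $\sum_{[\alpha,\beta]\in\mathcal I}|J(\alpha,\beta)|\le nV_0(f)$.}

Fix a level $\mu$, and call {\em vertices} the points at which $f$ rises or falls across $\mu$. The {\em life} of a vertex is the set of times $t$ at which $f_t$ still does so there. By Lemma \ref{flow} i) it is an initial segment of $[0,\infty)$. Charge each pair $(\alpha,\beta)$ with $\mu\in J(\alpha,\beta)$ to the endpoint with the shorter life, and to $\alpha$ in case of a tie. That life is bounded, because $f_t$ is eventually monotone.

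Suppose the pairs $(\alpha,\beta_1),\dots,(\alpha,\beta_j)$ are charged to $\alpha$, with $\beta_1<\dots<\beta_j$. The time $\tau=\tau(\alpha,\beta_j)$ belongs to the life of $\alpha$, and hence to the life of every $\beta_i$. So $f_\tau$ has a top in each of $[\alpha,\beta_1],[\beta_1,\beta_2],\dots,[\beta_{j-1},\beta_j]$, and $j\le n$ by the definition of $\tau$. The same argument applies to right endpoints. Thus the number of pairs with $\mu\in J(\alpha,\beta)$ is at most $n$ times the number of vertices with bounded life. The integral of the latter number with respect to $\mu$ is $V(f)-\lim_{t\to\infty}V(f_t)=V_0(f)$.

Since $\delta/(1-\delta)=2\eta/(1-6\eta)$, the three steps prove the lemma.
\end{proof}

It remains to share the elements of $X$ among (\ref{rank}), (\ref{wide}) and Lemma \ref{narrow}. Define
$$
\theta(y):=\begin{cases}
1-\frac e2y^2,&0<y\le e^{-1/2},\\
-\log y,&e^{-1/2}\le y\le1,\\
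0,&y\ge1.
\end{cases}
$$

\begin{lemma}\label{weights}
Let $\rho=0.61$, and for $k\ge1$ put
$$
\theta_k:=\theta\left(\frac{k-\rho}{70}\right),\qquad
\varepsilon_k:=\frac{3e}{2\max\{k-\rho,70\}^2}.
$$
Then for all $w>0$,
\begin{equation}\label{split}
1\le\theta_k+\frac13(k-\rho)^2w+\frac12\log^+\frac{\varepsilon_k}w .
\end{equation}
Moreover, $6\varepsilon_1<0.005$, $\sum_{k\ge1}\varepsilon_k<0.1166$, and
$$
H:=\sum_{k\ge2}\frac{\theta_k}{k-\rho}<3.71,\qquad
0.8<Q:=\sum_{k\ge2}\frac{\theta_k}{(k-\rho)^2}<1.047 .
$$
\end{lemma}

\begin{proof}
Let $c:=\frac13(k-\rho)^2\varepsilon_k=\frac e2\min\{(k-\rho)/70,1\}^2$. The minimum of $c\xi+\frac12\log^+(1/\xi)$ over $\xi>0$ equals $c$ if $c\le1/2$, and $\frac12(1+\log2c)$ otherwise. In both cases it equals $1-\theta_k$. Taking $\xi=w/\varepsilon_k$ we obtain (\ref{split}).

For the sums, recall that a convex function is bounded at the midpoint of a unit interval by its integral over that interval. Both $y^{-2}$ and $\theta(y)/y$ are convex on $(0,\infty)$. Hence
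$$
\sum_{k\ge1}\varepsilon_k\le\frac{3e}2\left(\frac1{70}+\frac1{69.89}\right)<0.1166,\qquad
Q\le\frac1{1.39^2}+\frac1{1.89}<1.047,
$$
and
\begin{align*}
H&\le\frac1{1.39}+\int_{1.89/70}^1\frac{\theta(y)}y\,dy\\
&=\frac1{1.39}+\log\frac{70}{1.89}-\frac58+\frac e4\left(\frac{1.89}{70}\right)^2<3.71 .
\end{align*}
The terms $2\le k\le5$, for which $\theta_k>0.99$, already give $Q>0.99\cdot0.83>0.8$. Finally, $6\varepsilon_1=9e/4900<0.005$.
\end{proof}

\begin{lemma}\label{count}
We have $\int_\R N_f\le V_0(f)$. If $f$ has at most $K$ peaks, $K\ge2$, then also $\int_\R N_f\le\frac12C_KV_0(f)$.
\end{lemma}

\begin{proof}
Take $\rho=0.61$ and $\sigma=0.39$. We write $\int_\R N_f=\int_X1$, and apply (\ref{split}) to every element of rank $k\ge2$.

Consider first the logarithmic term. The sequence $\varepsilon_k$ is nonincreasing, so $\eta<\varepsilon_k$ if and only if $k\le n(\eta):=\#\{j:\varepsilon_j>\eta\}$. By Lemmas \ref{narrow}, \ref{weights} and \ref{flow} iii),
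\begin{align*}
\frac12\int_X\log^+\frac{\varepsilon_k}w
&=\frac12\int_0^{\varepsilon_1}\bigl|\{w\le\eta,\ k\le n(\eta)\}\bigr|\,\frac{d\eta}\eta
\le\frac{V_0(f)}{1-6\varepsilon_1}\int_0^{\varepsilon_1}n(\eta)\,d\eta\\
&=\frac{V_0(f)}{1-6\varepsilon_1}\sum_{j\ge1}\varepsilon_j\le0.235\int_0^\infty(B+T)\,dt .
\end{align*}

For the elements of rank one and the other two terms of (\ref{split}), we use (\ref{change}). By Lemma \ref{sums}, the resulting integrand at time $t$ is at most
$$
T_1+\rho^2(H-\sigma Q)B+\sigma^2(H+\rho Q)T+\tfrac43(\rho^2B+\sigma^2T)-\tfrac23\sigma^2T_1 .
$$
Since $T_1\le T$, this does not exceed
$$
\rho^2\left(\tfrac43+H-\sigma Q\right)B+\left(1+\sigma^2\left(\tfrac23+H+\rho Q\right)\right)T .
$$
By Lemma \ref{weights}, the two coefficients are less than $0.3721\cdot4.732$ and $1+0.1521\cdot5.016$ respectively, so both are less than $1.765$. Adding the two estimates,
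$$
\int_\R N_f\le(1.765+0.235)\int_0^\infty(B+T)\,dt=V_0(f).
$$

Suppose now that $f$ has at most $K$ peaks. Then every $f_t$ has at most $K$ tops, so no rank exceeds $K$. With $h$ as in Theorem \ref{peaks}, take $\rho=(h+1)/(2h)$ and $\sigma=(h-1)/(2h)$. The second bound in (\ref{rank}) gives
$$
\sum_{X_t}\frac1{|I|}\le T+h(\rho^2B+\sigma^2T)=C_K(B+T),
$$
and we conclude by (\ref{change}) and Lemma \ref{flow} iii).
\end{proof}

\section{Examples.}

Equality holds in $V(Mf)\le V(f)$ for the indicator function of a bounded interval, so the constant $C_2=1$ is optimal. The first example shows that the inequality is tight in a less obvious way as well. All the variation that $M$ saves by raising a valley of $f$ can be spent on a new peak.

\begin{example}
{\em There are functions with two peaks for which $V(f)-V(Mf)$ is arbitrarily small, even though $Mf\ge f+1$ between the peaks.}

{\em Proof:} For $0<\epsilon<1/8$, let
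$$
f:=\epsilon^{-1}\left(\chi_{[0,1]}+\chi_{[0,\epsilon]}+\chi_{[1-\epsilon,1]}\right),
$$
so that $V(f)=6/\epsilon$. Averaging over intervals with an endpoint at $0$ or at $1$, we see that $Mf\ge f+1$ on $(\epsilon,1-\epsilon)$, and that $Mf(1/2)\ge\epsilon^{-1}+2$. Let $x=1/2-\epsilon$. The integral of $f-\epsilon^{-1}$ over $[x-r,x+r]$ vanishes for $r\le x-\epsilon$. It never exceeds $1$, since whatever is gained on $[1-\epsilon,1]$ is lost on the negative half line. Thus $Mf(x)=Mf(1-x)\le\epsilon^{-1}+(1-4\epsilon)^{-1}$. As $Mf=2/\epsilon$ inside the two peaks and $Mf$ vanishes at infinity,
$$
V(Mf)\ge\frac6\epsilon+4-\frac4{1-4\epsilon}=V(f)-\frac{16\epsilon}{1-4\epsilon}.
$$
\qed
\end{example}

By (\ref{change}), the conjecture would follow from the inequality $\sum_{X_t}1/|I|\le B(t)+T(t)$, which is what we proved for two peaks. The next example shows that a proof along these lines would have to compare different times.

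\begin{example}
{\em There is a step function with three peaks such that $\sum_{X_t}1/|I|>B(t)+T(t)$ for all small $t>0$.}

{\em Proof:} Let $\epsilon=1/100$, and let $f$ be the indicator function of $[0,\epsilon)\cup[1,1+\epsilon)\cup[4,4+\epsilon)$. Each of the intervals $[0,1+\epsilon]$, $[1,4+\epsilon]$ and $[0,4+\epsilon]$ has a larger average than every other interval with the same center, and any small displacement of its endpoints lowers the average. So for small $t$ these three intervals appear in $X_t$, as do the three tops. Hence
$$
\sum_{X_t}\frac1{|I|}\ge\frac3\epsilon+\frac1{1+\epsilon}+\frac1{3+\epsilon}+\frac1{4+\epsilon}
>\frac3\epsilon+\frac1{1-\epsilon}+\frac1{3-\epsilon}=B(t)+T(t).
$$
\qed
\end{example}

\section{Applications.}

For $f:\Z\to\R$, write $V(f):=\sum_n|f(n+1)-f(n)|$ and
$$
M_\Z f(n):=\sup_{r=0,1,2,\dots}\frac1{2r+1}\sum_{|j|\le r}|f(n+j)|.
$$
A variation bound for $M_\Z$ was asked for in \cite{BCHP}, and proved with a large constant in \cite{Te}. Bilz and Weigt showed that any constant valid on $\R$ is valid on $\Z$ (cf. \cite[Proposition 1.4]{BiWe}). We include the short argument.

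\begin{theorem}
If $f:\Z\to\R$ has bounded variation, then $V(M_\Z f)\le2V(f)$.
\end{theorem}

\begin{proof}
Let $g:=f(n)$ on $[n-1/2,n+1/2)$. The average of $|g|$ over $[n-r,n+r]$ is constant for $r\le1/2$, and it is monotone in $r$ between consecutive points of $1/2+\Z$. So $Mg(n)=M_\Z f(n)$, and $V(M_\Z f)\le V(Mg)\le2V(g)=2V(f)$.
\end{proof}

For $1<p<\infty$, Kinnunen's pointwise estimate $|(Mf)'|\le M(f')$ bounds $\|(Mf)'\|_p/\|f'\|_p$ by the norm of $M$ on $L^p(\R)$. Jos\'e Madrid has recently shown that this norm equals $p/(p-1)$ (cf. \cite{Ma}). The constant in the next theorem is smaller for every $p$, and it stays bounded as $p\to1$. The proof uses the fact that centered averages preserve affine functions.

\begin{theorem}
If $1<p<\infty$ and $f\in W^{1,p}(\R)$, then
$$
\|(Mf)'\|_p\le2^{1/p}\|f'\|_p .
$$
\end{theorem}

\begin{proof}
Suppose first that $f\ge0$ is Lipschitz and supported in $[-R,R]$. Then $Mf$ is Lipschitz. Fix $c>0$, and let
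$$
\psi(x):=\min\{\max\{x,-3R\},5R\},\qquad g:=f-c\psi .
$$
If $|x|\le R$, the average of $\psi$ over $[x-r,x+r]$ is at least $x$, with equality when $r\le2R$. Radii larger than $2R$ are not needed to compute $Mf(x)$. Therefore $\Ms g(x)=Mf(x)-cx$ on $[-R,R]$, and Corollary \ref{positive} gives
$$
\int_{-R}^R\bigl((Mf)'-c\bigr)^+\le2V^+(g)=2\int_\R(f'-c)^+ .
$$
Let $R\to\infty$, and add the same inequality for $f(-x)$. We obtain
$$
\int_\R\bigl(|(Mf)'|-c\bigr)^+\le2\int_\R\bigl(|f'|-c\bigr)^+ .
$$
Multiplying by $p(p-1)c^{p-2}$ and integrating over $c>0$, we get $\|(Mf)'\|_p^p\le2\|f'\|_p^p$.

For general $f$, approximate $|f|$ in $W^{1,p}(\R)$ by nonnegative Lipschitz functions $g_j$ with compact support. Then $Mg_j\to Mf$ in $L^p$, and the result follows from the weak lower semicontinuity of the norm.
\end{proof}

\end{document}
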